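\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemm}[thm]{Lemma}
\newtheorem{fact}[thm]{Fact}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{claim}[thm]{Claim}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem*{que*}{Question}

\newcommand{\PP}{\mathbb P}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\Q}{\dot{\mathbb Q}}
\newcommand{\BB}{\mathbb B}
\newcommand{\RR}{\mathbb R}
\newcommand{\DD}{\mathcal D}
\newcommand{\forces}{\Vdash}
\newcommand{\res}{\upharpoonright}
\newcommand{\NS}{\mathrm{NS}_{\omega_1}}
\newcommand{\NSf}{\mathrm{NS}_f}
\newcommand{\SRP}{\mathrm{SRP}}
\newcommand{\ZFC}{\mathrm{ZFC}}
\newcommand{\AD}{\mathrm{AD}}
\newcommand{\IG}{\mathrm{IG}}
\newcommand{\Col}{\mathrm{Col}}
\newcommand{\Add}{\mathrm{Add}}
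\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\lh}{\mathrm{lh}}
\newcommand{\otp}{\mathrm{otp}}
\newcommand{\sucm}{\mathrm{suc}}
\newcommand{\diab}{\diamondsuit(\BB)}
\newcommand{\iter}{\langle\PP_\alpha,\Q_\beta\mid\alpha\leq\gamma,\beta<\gamma\rangle}

\title{An Exact Iteration Theorem for $\omega_1$-preserving Forcings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine which stationary sets survive the limit of a nice iteration along which $\SRP$ holds unboundedly often. In particular, the limit preserves $\omega_1$ as soon as some common outer model of the earlier stages does. This replaces the hypothesis on old stationary sets in Lietz's iteration theorem by a necessary and sufficient condition. In place of $\SRP$ it is enough to have $(\dagger)$ together with the saturation of $\NS$. Relative to large cardinals, neither of these two is enough by itself, and a proper class of Woodin cardinals does not suffice for the strategic form of the theorem.
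\end{abstract}

\section{Introduction}

An iterated forcing construction depends on controlling its limit stages. For problems about $H_{\omega_2}$, one first has to know whether $\omega_1$ and its stationary subsets survive there. The classical iteration theorems give sufficient conditions for this. We give a condition which is also necessary, for iterations along which a reflection principle is restored from time to time.

\subsection{Iterations of Stationary-Set-Preserving Forcings}

The theorems of Solovay-Tennenbaum \cite{solten} for c.c.c.\ forcings and of Shelah for proper forcings were extended to semiproper forcings by Shelah, using revised countable support. We work with Miyamoto's nice supports.

\begin{thm}[Shelah \cite{shelah}, Miyamoto \cite{miyamoto}]
Nice iterations of semiproper forcings are semiproper.
\end{thm}

The next larger class has no such theorem.

\begin{thm}[Shelah \cite{shelah}]\label{shelahexample}
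There is a length $\omega$ iteration of stationary set preserving forcings every limit of which collapses $\omega_1$.
\end{thm}

The gap between the two classes is closed by the principle $(\dagger)$ of \cite{fms}, which states that all stationary set preserving forcings are semiproper. Todor\v{c}evi\'c's Strong Reflection Principle $\SRP$ implies both $(\dagger)$ and the saturation of $\NS$.

\subsection{Iterations of $\omega_1$-Preserving Forcings}

Once stationary sets may be destroyed, there is a second obstruction. If the pieces of a countable partition of $\omega_1$ are made nonstationary one after another, then no limit preserves $\omega_1$. Lietz avoids this by allowing only new sets to be destroyed.

\begin{thm}[Lietz \cite{lietz}]\label{lietzthm}
A nice iteration $\iter$ of $\omega_1$-preserving forcings preserves $\omega_1$, provided that
\begin{enumerate}[label=$(\roman*)$]
\item\label{lietz1} $\forces_{\PP_{\alpha+2}}\SRP$ whenever $\alpha+2\leq\gamma$ and
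\item\label{lietz2} each $\Q_\alpha$ is forced to preserve the stationary sets which lie in $\bigcup_{\beta<\alpha}V[\dot G_\beta]$.
\end{enumerate}
\end{thm}

He proves this more generally for the preservation of a witness $f$ of $\diab$, and uses it in \cite{lietzdense} to force ``$\NS$ is $\omega_1$-dense''.

We remove hypothesis \ref{lietz2}. Given a generic $G$ for an iteration of limit length $\gamma$, call a set \emph{old} if it belongs to $V[G_\beta]$ for some $\beta<\gamma$. The following is a special case of our main result, Theorem \ref{main}.

\begin{thm}\label{intromain}
Suppose $\iter$ is a nice iteration of limit length, $G$ is $\PP_\gamma$-generic and $\SRP$ holds in $V[G_\beta]$ for unboundedly many $\beta<\gamma$. Let $K$ be the least ideal of old subsets of $\omega_1^V$ which contains the bounded ones and is closed under diagonal unions of old sequences. Then
$$\omega_1^{V[G]}=\omega_1^V\quad\text{if and only if}\quad\omega_1^V\notin K.$$
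In this case, an old subset of $\omega_1$ is stationary in $V[G]$ if and only if it is not in $K$.
\end{thm}

The sets in $K$ are nonstationary in every model which has the same $\omega_1$ and includes all the $V[G_\beta]$. So the second obstruction, applied transfinitely often, is the only one, and no other limit could preserve more old stationary sets than the nice limit does. Theorem \ref{main} is the corresponding statement for an arbitrary $f$, and it implies the general form of Lietz's theorem.

\subsection{The Reflection Hypothesis}

By Theorem \ref{shelahexample}, some reflection is needed. Our proof uses Lietz's principle $(\ddagger)$, which we derive from $(\dagger)$ together with the saturation of $\NS$. One would like $(\dagger)$ alone to suffice, as it does for stationary set preserving forcings. It does not.

\begin{thm}\label{properthm}
Suppose the sentence $\Phi$ can be forced by proper forcing over every generic extension of $V$. Then Theorems \ref{lietzthm} and \ref{intromain} fail for $\gamma=\omega$ if $\SRP$ is replaced by $\Phi$.
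\end{thm}

Given a proper class of supercompact cardinals, this applies to $(\dagger)$ and even to $\mathrm{PFA}^{++}$.

One may instead hope that saturation alone suffices, so that Woodin cardinals could replace supercompact ones. This is best discussed in terms of the game $\IG_\gamma$ of \cite{lietz}, which we play with nice supports. Two players build an iteration of length $\gamma$ of $\omega_1$-preserving forcings subject to \ref{lietz2}. Player I chooses the iterands at even stages, limits included, and Player II chooses the others. Player II wins if $\omega_1$ is preserved. Lietz gives her a winning strategy from a proper class of supercompact cardinals. We show that a proper class of cardinals which are both strongly compact and Woodin is enough (Corollary \ref{gamecor}), whereas Woodin cardinals are not.

\begin{thm}\label{woodinthm}
If a measurable limit of Woodin cardinals is consistent, then it is consistent that $\lambda$ is such a cardinal and Player I has a winning strategy in $\IG_\omega$ played with moves from $V_\lambda$. This strategy uses only stationary set preserving forcings.
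\end{thm}

In this model, let Player II force ``$\NS$ is saturated'' at each turn, and merge each of her moves with the preceding one. The result is a length $\omega$ iteration of stationary set preserving forcings which collapses $\omega_1$, although $\NS$ is saturated at every successor stage. We do not determine the exact large cardinal hypothesis that Player II needs.

\section{Notation}

We mostly follow \cite{lietz}. Throughout, $\omega_1$ means $\omega_1^V$, even in a model in which it has been collapsed.

\begin{defn}
For sets $X$ and $Y$,
\begin{enumerate}[label=$(\roman*)$]
\item $\delta^X=X\cap\omega_1$,
\item $X\sqsubseteq Y$ means $X\subseteq Y$ and $\delta^X=\delta^Y$, and
\item $M_X$ is the transitive collapse of $X$, if $X$ is extensional.
\end{enumerate}
\end{defn}

A \emph{normal ideal} is a family of subsets of $\omega_1$ which contains the bounded sets and is closed under subsets, finite unions and diagonal unions
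$$\bigtriangledown_{\xi<\omega_1}A_\xi=\{\alpha<\omega_1\mid\exists\xi<\alpha\ \alpha\in A_\xi\}.$$
We allow it to be improper. A normal ideal contains the complement of every club. If $\omega_1$ is collapsed, then every normal ideal is improper.

Conditions of $\PP_\beta$ are sequences $p$ of length $\lh(p)=\beta$, and all iterands are separative. If $G$ is $\PP_\gamma$-generic then $G_\beta$ is its restriction to $\PP_\beta$. For $r\in\PP_\beta$ we also write $r\in G$ for $r\in G_\beta$. In $V[G_\beta]$, the quotient forcing is $\PP_{\beta,\eta}=\{p\in\PP_\eta\mid p\res\beta\in G_\beta\}$, and we regard $\PP_\eta$-names as $\PP_{\beta,\eta}$-names. The order at a limit $\eta$ is that of the inverse limit, so separativity gives
\begin{equation}\label{limit}
p\in G_\eta\iff\forall\alpha<\eta\ \ p\res\alpha\in G_\alpha\qquad(p\in\PP_\eta).
\end{equation}

\section{$f$-Stationary Sets and Nice Iterations}

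Fix a forcing $\BB\subseteq\omega_1$ and a function $f$ in $V$ such that each $f(\alpha)$, $\alpha<\omega_1$, is a possibly empty filter on $\BB\cap\alpha$. For $b\in\BB$ and dense $D\subseteq\BB$, put
$$S_b=\{\alpha\mid b\in f(\alpha)\},\qquad N_D=\{\alpha\mid f(\alpha)\cap D=\emptyset\}.$$

\begin{defn}
$\NSf$ is the normal ideal generated by the sets $N_D$. Subsets of $\omega_1$ outside $\NSf$ are \emph{$f$-stationary}. If every $S_b$ is $f$-stationary then $f$ \emph{witnesses} $\diab$. A forcing \emph{preserves} $f$ if this remains true in its extensions.
\end{defn}

By \cite[Propositions 3.7 and 3.8]{lietz}, these notions agree with Lietz's. The ideal $\NSf$ can only grow in outer models. A model with an $f$-stationary set has not collapsed $\omega_1$. If $\BB$ is trivial and $f(\alpha)=\BB\cap\alpha$, then $f$-stationary simply means stationary.

Given $h\colon\omega_1\to\omega_1$ and a sequence $\vec D=\langle D_\xi\mid\xi<\omega_1\rangle$ of dense subsets of $\BB$, call an infinite $\delta<\omega_1$ \emph{$(h,\vec D)$-closed} if
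$$\forall\xi<\delta\ \ \big(h(\xi)<\delta\ \wedge\ f(\delta)\cap D_\xi\neq\emptyset\big).$$

\begin{prop}\label{fprop}
The following hold in every outer model of $V$.
\begin{enumerate}[label=$(\roman*)$]
\item\label{fprop1} $S\in\NSf$ if and only if, for some $h$ and $\vec D$, no element of $S$ is $(h,\vec D)$-closed.
\item\label{fprop2} If $\{b\in\BB\mid A\cap S_b\in\NSf\}$ is dense, then $A\in\NSf$.
\end{enumerate}
\end{prop}

\begin{proof}
The ordinals which are not $(h,\vec D)$-closed form a set in $\NSf$. Conversely, the sets $S$ as in \ref{fprop1} include the $N_D$ and form a normal ideal, since $\omega_1$ many pairs $(h,\vec D)$ can be merged using a pairing function. If $\omega_1$ is collapsed, take $h\res\omega$ cofinal. For \ref{fprop2}, let $D$ be the dense set in question and note that $A\subseteq N_D\cup\bigtriangledown_{b\in D}(A\cap S_b)$.
\end{proof}

\subsection{Nice limits}

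Successor steps of a nice iteration are the usual ones. Suppose $\gamma$ is a limit and $\PP_\alpha$ is given for $\alpha<\gamma$.

\begin{defn}[Miyamoto \cite{miyamoto}]
A \emph{nested antichain} $T$ consists of levels $T_n\subseteq\bigcup_{\alpha<\gamma}\PP_\alpha$ and sets $\sucm(s)$ for $s\in T_n$, $n<\omega$, such that
\begin{enumerate}[label=$(T.\roman*)$]
\item $T_0$ has a single element, the \emph{root}, and $T_{n+1}=\bigcup_{s\in T_n}\sucm(s)$,
\item $\lh(s)\leq\lh(t)$ for $t\in\sucm(s)$ and
\item $t\mapsto t\res\lh(s)$ maps $\sucm(s)$ bijectively onto a maximal antichain below $s$.
\end{enumerate}
A \emph{branch} is a sequence $\langle t_n\mid n<\omega\rangle$ which starts at the root and has $t_{n+1}\in\sucm(t_n)$. An element $p$ of the inverse limit is a \emph{mixture} of $T$ if for all $\alpha<\gamma$, $p\res\alpha$ forces the following.
\begin{enumerate}[label=$(M.\roman*)$]
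\item\label{M1} $p(\alpha)=t(\alpha)$ whenever $\alpha<\lh(t)$, $t\res\alpha\in\dot G_\alpha$ and $t$ is either the root or in $\sucm(s)$ for some $s$ with $\lh(s)\leq\alpha$.
\item\label{M2} $p(\alpha)$ is trivial if $T$ has a branch whose nodes all have length ${\leq}\alpha$ and lie in $\dot G_\alpha$.
\end{enumerate}
The \emph{nice limit} $\PP_\gamma$ consists of all mixtures of nested antichains.
\end{defn}

\begin{fact}[Miyamoto \cite{miyamoto}]\label{mixfact}
In a nice iteration, every nested antichain has a mixture.
\end{fact}

Given $T$ and a generic $G_\beta$, $\beta<\gamma$, walk up $T$ from the root as follows. If the current node $s$ has length ${\leq}\beta$ and lies in $G_\beta$, move to the unique $t\in\sucm(s)$ with $t\res\lh(s)\in G_\beta$. Otherwise stop. Let $\zeta(T,G_\beta)$ be the length of the node at which the walk stops, and $\beta$ if it does not stop.

\begin{lemm}\label{mixlemm}
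Suppose $p$ is a mixture of $T$ and $G$ is $\PP_\gamma$-generic.
\begin{enumerate}[label=$(\roman*)$]
\item\label{mix1} $p\in G$ if and only if $T$ has a branch contained in $G$.
\item\label{mix2} Suppose $\beta_0\leq\beta_1\leq\dots<\gamma$, and that $p\res\beta_m\in G$ and $\zeta(T,G_{\beta_m})\leq\beta_{m+1}$ for all $m$. Then $p\in G$.
\end{enumerate}
\end{lemm}

\begin{proof}
Suppose $t$ is the root, or $t\in\sucm(s)$ and $t\res\lh(s)\in G$. Induction along the coordinates of $t$, using \ref{M1} and \eqref{limit}, shows that
\begin{equation}\label{node}
p\res\lh(t)\in G\implies t\in G.
\end{equation}
So if $p\in G$, we can build a branch in $G$ node by node. Conversely, suppose there is a branch in $G$. Then $p\res\alpha\in G$ for all $\alpha$, again by induction. Use \ref{M1} at coordinates below the length of some node of the branch, and \ref{M2} at all other coordinates.

For \ref{mix2}, we build a branch $\langle t_i\mid i<\omega\rangle$ in $G$ with $\lh(t_i)\leq\beta_{i+1}$. Given the earlier nodes, the walk for $G_{\beta_i}$ passes through them and reaches a next node $t_i$. Either $\lh(t_i)\leq\beta_i$, or the walk stops at $t_i$. In both cases $\lh(t_i)\leq\beta_{i+1}$, so $t_i\in G$ by \eqref{node}.
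\end{proof}

\section{The Iteration Theorem}

Let $\PP=\iter$ be a nice iteration of limit length. We assume nothing about its iterands.

\begin{defn}
For $\PP$-generic $G$, let $K_f\in V[G]$ be the least family $K$ of old subsets of $\omega_1$ such that
\begin{enumerate}[label=$(K.\roman*)$]
\item $K$ contains the old bounded sets and is closed under old subsets and finite unions,
\item $\bigtriangledown_\xi A_\xi\in K$ for every old sequence $\langle A_\xi\mid\xi<\omega_1\rangle$ of members of $K$ and
\item\label{K3} if $A$ is old and $\{b\in\BB\mid A\cap S_b\in K\}$ is dense, then $A\in K$.
\end{enumerate}
\end{defn}

Here is the main theorem. The principle $(\ddagger)$ is recalled in Definition \ref{respectdefn}. It follows from $\SRP$ by \cite[Lemma 4.10]{lietz}.

\begin{thm}\label{main}
Suppose $G$ is $\PP$-generic and $(\ddagger)$ holds in $V[G_\beta]$ for unboundedly many $\beta<\gamma$. The following are equivalent for every old $S\subseteq\omega_1$.
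\begin{enumerate}[label=$(\roman*)$]
\item\label{main1} $V[G]$ preserves $\omega_1$ and $S$ is $f$-stationary in $V[G]$.
\item\label{main2} $S$ is $f$-stationary in some transitive model $W$ of $\ZFC$ which includes $V[G_\beta]$ for all $\beta<\gamma$.
\item\label{main3} $S\notin K_f$.
\end{enumerate}
In particular, $f$ witnesses $\diab$ in $V[G]$ if and only if no $S_b$ belongs to $K_f$.
\end{thm}

The model $W$ may be taken from any outer model of $V[G]$. For trivial $\BB$, rule \ref{K3} adds nothing and we obtain Theorem \ref{intromain}.

We keep the basic scheme of Lietz's proof. A countable model is enlarged along the iteration without acquiring new countable ordinals, and it is made to respect an ideal of dangerous sets. In \cite{lietz}, a set is dangerous if the next coordinate of the current condition destroys it. The hypothesis on old sets is needed there to make these ideals cohere. We instead call a set dangerous if the \emph{whole} condition forces it into $K_f$. These ideals cohere automatically.

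\begin{defn}[Lietz \cite{lietz}]\label{respectdefn}
Let $I$ be a normal ideal.
\begin{enumerate}[label=$(\roman*)$]
\item A countable set $X$ \emph{respects} $I$ if $\delta^X\in\omega_1$ and $\delta^X\notin A$ for all $A\in I\cap X$.
\item $\mathcal S\subseteq[H_\lambda]^\omega$ is \emph{projective $I$-positive} if $\{Z\in\mathcal S\mid\delta^Z\in A\}$ is stationary for each $A\subseteq\omega_1$ outside $I$.
\item If $\dot J$ is a $\QQ$-name for a proper normal ideal and $p\in\QQ$, let $\dot J^p=\{A\mid p\forces\check A\in\dot J\}$. The principle $(\ddagger)$ states the following for all $\omega_1$-preserving $\QQ$ and all large regular $\theta$. If a countable $X\prec H_\theta$ contains $\QQ,\dot J,p$ and respects $\dot J^p$, then some $q\leq p$ forces that $X\sqsubseteq X[\dot G]$ and that $X[\dot G]$ respects $\dot J$.
\end{enumerate}
\end{defn}

The next lemma is a variant of \cite[Proposition 4.5]{lietz}.

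\begin{lemm}\label{chainlemm}
Suppose $\langle Z_\alpha\mid\alpha<\omega_1\rangle$ is a continuous increasing chain of countable elementary substructures of $H_\lambda$ which covers $\omega_1$, and $G$ is generic for a forcing in $Z_0$. In $V[G]$, let $J$ be a normal ideal and $A\notin J$. Then for some $\alpha\in A$, $\delta^{Z_\alpha}=\delta^{Z_\alpha[G]}=\alpha$ and $Z_\alpha[G]$ respects $J$.
\end{lemm}

\begin{proof}
As $J$ is proper, $\omega_1$ is preserved. Enumerate $J\cap\bigcup_\alpha Z_\alpha[G]$ as $\langle A_\xi\mid\xi<\omega_1\rangle$. For club many $\alpha$ we have $\delta^{Z_\alpha}=\delta^{Z_\alpha[G]}=\alpha$ and $J\cap Z_\alpha[G]\subseteq\{A_\xi\mid\xi<\alpha\}$. Pick such an $\alpha$ in $A\setminus\bigtriangledown_\xi A_\xi$.
\end{proof}

We need a form of $(\ddagger)$ which does not mention forcing.

\begin{defn}
Let $I$ be a normal ideal and $\lambda\geq\omega_2$ regular. A set $\mathcal S\subseteq[H_\lambda]^\omega$ is \emph{$I$-spanning} if the following holds for all regular $\theta>\beth_\omega(\lambda)$. Whenever a countable $X\prec H_\theta$ contains $\lambda,I,\mathcal S$ and respects $I$, there is a countable $Y\prec H_\theta$ with $X\sqsubseteq Y$ and $Y\cap H_\lambda\in\mathcal S$.
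\end{defn}

Such a $Y$ exists if and only if
\begin{equation}\label{hull}
\text{some $Z\in\mathcal S$ with $\delta^Z=\delta^X$ is closed under all $h\colon H_\lambda^n\to H_\lambda$ in $X$.}
\end{equation}
Indeed, given $Z$, let $Y$ consist of all $h(\vec z)$, where $h\in X$ is a function on some $H_\lambda^n$ and $\vec z\in Z^n$. Both \eqref{hull} and respecting $I$ depend only on $X\cap H_\mu$, where $\mu=|H_\lambda|^+$. So $\mathcal S$ is $I$-spanning as soon as the counterexamples form a nonstationary subset of $[H_\mu]^\omega$. It therefore suffices to consider club many $X\prec H_\theta$ for a single large $\theta$.

\begin{lemm}\label{spanlemm}
$(\ddagger)$ holds if and only if, for every normal ideal $I$, all projective $I$-positive sets are $I$-spanning. Both statements hold if $(\dagger)$ holds and $\NS$ is saturated.
\end{lemm}

\begin{proof}
Assume $(\ddagger)$. Let $I$ be proper and $\mathcal S\subseteq[H_\lambda]^\omega$ projective $I$-positive. Add a surjection $g\colon\omega_1\to H_\lambda^V$ with countable conditions. Let $\dot E$ name $\{\alpha\mid g[\alpha]\in\mathcal S\}$, and let $\dot J$ name $\{A\mid A\cap\dot E\in\NS\}$. Since $\sigma$-closed forcing preserves stationary subsets of $[H_\lambda]^\omega$, each $A\notin I$ is forced to lie outside $\dot J$. So if $X$ contains these names and respects $I$, there is a generic $G$ such that $X\sqsubseteq X[G]$ and $X[G]$ respects $\dot J^G$. Then $\delta^X\in\dot E^G$, and $g[\delta^X]=X[G]\cap H_\lambda^V$ witnesses \eqref{hull}.

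Conversely, let $\QQ,\dot J,p$ be given and let $\lambda$ be large. Let $\mathcal S$ be the set of countable $Z\prec H_\lambda$ for which some $q\leq p$ forces that $Z\sqsubseteq Z[\dot G]$ and that $Z[\dot G]$ respects $\dot J$. By Lemma \ref{chainlemm}, $\mathcal S$ is projective $\dot J^p$-positive. If $X\sqsubseteq Y$ and $Y\cap H_\lambda\in\mathcal S$, then the condition $q$ for $Y\cap H_\lambda$ also works for $X$. This gives $(\ddagger)$.

Finally, assume $(\dagger)$ and saturation, and let $\mathcal S$ be projective $I$-positive. Let $N\in I$ be the diagonal union of a maximal antichain of stationary members of $I$. Then $I=\{A\mid A\setminus N\in\NS\}$, so $\mathcal S'=\mathcal S\cup\{Z\mid\delta^Z\in N\}$ is projective stationary. Consider the forcing which adds, by initial segments, a continuous chain $\langle Z_\alpha\mid\alpha<\omega_1\rangle$ in $\mathcal S'$ with union $H_\lambda^V$. It preserves stationary sets \cite{fengjech}, so it is semiproper. Suppose $X$ contains $N$ and this forcing, and respects $I$. Take a generic $G$ with $X\sqsubseteq X[G]$. Then $Z_{\delta^X}=X[G]\cap H_\lambda^V$. As $\delta^X\notin N$, this set is in $\mathcal S$, and it witnesses \eqref{hull}.
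\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Clearly \ref{main1} implies \ref{main2}. The family $K_f$ is generated by transfinitely many applications of its closure rules. By Proposition \ref{fprop}\ref{fprop2}, none of these leads out of $\NSf^W$. So \ref{main2} implies \ref{main3}.

Now suppose that $S\notin K_f$, but $S\in\NSf^{V[G]}$. Choose $\beta_0<\gamma$ such that $(\ddagger)$ holds in $V[G_{\beta_0}]$ and $S$ has a $\PP_{\beta_0}$-name $\dot S$. Choose a name $\dot h$ for a function from $\omega_1$ to $\omega_1$, names $\dot D_\xi$ for dense subsets of $\BB$, and $p_0\in G$ which forces that
\begin{enumerate}[label=$(p.\roman*)$]
\item\label{p1} no element of $\dot S$ is $(\dot h,\langle\dot D_\xi\mid\xi<\omega_1\rangle)$-closed and
\item\label{p2} $(\ddagger)$ holds in $V[\dot G_\beta]$ for unboundedly many $\beta<\gamma$.
\end{enumerate}
Let $\dot K$ be a name for $K_f$. For each $p\in\PP$, fix a nested antichain $T^p$ of which $p$ is a mixture. Let $F$ be the set of all $r\in\bigcup_{\beta<\gamma}\PP_\beta$ with $r\forces_{\PP_{\lh(r)}}(\ddagger)$. Let $\Pi$ be a tuple consisting of $\PP$, $\BB$, $f$, the names above, $p_0$, $F$ and the map $p\mapsto T^p$. Fix regular cardinals $\lambda$ and $\theta$ with $\Pi\in H_\lambda$ and $\theta>\beth_\omega(\lambda)$.

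For any $\beta<\gamma$, any generic $G_\beta$ and $p\in\PP_{\beta,\gamma}$, define in $V[G_\beta]$
$$I_\beta(p)=\{A\subseteq\omega_1\mid p\forces_{\PP_{\beta,\gamma}}\check A\in\dot K\}.$$
This is a normal ideal of $V[G_\beta]$. It is included in $\dot K^{G'}$ for every generic $G'$ which extends $G_\beta$ and contains $p$. Call $(X,p)$ \emph{good in $V[G_\beta]$} if
\begin{enumerate}[label=$(X.\roman*)$]
\item $(\ddagger)$ holds in $V[G_\beta]$, $p\in\PP_{\beta,\gamma}$ and $p\leq p_0$,
\item $X\prec H_\theta^{V[G_\beta]}$ is countable and contains $\Pi,\lambda,G_\beta,p$ and
\item $X$ respects $I_\beta(p)$.
\end{enumerate}

\begin{claim}\label{stepclaim}
Suppose $(X,p)$ is good in $V[G_\beta]$, $\xi<\delta=\delta^X$ and $\zeta\in X\cap\gamma$. Then in $V[G_\beta]$ there are $Y\sqsupseteq X$, $p'\leq p$ in $\PP_{\beta,\gamma}$, an ordinal $\beta'$ with $\beta,\zeta<\beta'<\gamma$, and $r\leq p'\res\beta'$ in $\PP_{\beta,\beta'}$ such that
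\begin{enumerate}[label=$(\alph*)$]
\item\label{stepa} $p'\forces\dot h(\xi)<\delta\wedge f(\delta)\cap\dot D_\xi\neq\emptyset$ and
\item\label{stepb} $r$ forces that $Y\sqsubseteq Y[\dot G_{\beta'}]$ and that $(Y[\dot G_{\beta'}],p')$ is good in $V[\dot G_{\beta'}]$.
\end{enumerate}
\end{claim}

\begin{proof}
Work in $V[G_\beta]$. Let $\mathcal S$ be the set of countable $Z\prec H_\lambda$ for which there are $p',\beta',r$ of the stated form such that
\begin{itemize}
\item $p',\beta',\PP_{\beta,\beta'}\in Z$ and $r\in F$,
\item \ref{stepa} holds with $\delta^Z$ in place of $\delta$ and
\item $r$ forces that $Z\sqsubseteq Z[\dot G_{\beta'}]$ and that $Z[\dot G_{\beta'}]$ respects $I_{\beta'}(p')$.
\end{itemize}
Both $\mathcal S$ and $I_\beta(p)$ belong to $X$. We show that $\mathcal S$ is projective $I_\beta(p)$-positive.

Let $A\notin I_\beta(p)$ and let $\mathcal C\subseteq[H_\lambda]^\omega$ be club. There is a $\PP_{\beta,\gamma}$-generic $G'$ containing $p$ such that $A\notin K'=\dot K^{G'}$. By \ref{K3}, there is $b\in\dot D_\xi^{G'}$ with $A\cap S_b\notin K'$. Choose $p'\leq p$ in $G'$ which forces $b\in\dot D_\xi$ and decides $\dot h(\xi)$, say as $\nu$. By \ref{p2}, choose $\beta'>\beta,\zeta$ such that $(\ddagger)$ holds in $V[G'_{\beta'}]$. In that model, $J=I_{\beta'}(p')$ is a normal ideal. Since $J\subseteq K'$, we have $A\cap S_b\notin J$.

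In $V[G_\beta]$, take a continuous increasing chain $\langle Z_\alpha\mid\alpha<\omega_1\rangle$ of elementary substructures of $H_\lambda$ in $\mathcal C$ which covers $\omega_1$, with $p',\beta',\PP_{\beta,\beta'},\nu\in Z_0$. Lemma \ref{chainlemm} gives $\alpha\in A\cap S_b$ such that $Z_\alpha$ and $Z_\alpha[G'_{\beta'}]$ both meet $\omega_1$ in $\alpha$ and the latter respects $J$. This is forced by some $r\in G'_{\beta'}\cap F$ below $p'\res\beta'$. As $\nu<\alpha$ and $b\in f(\alpha)$, we get $Z_\alpha\in\mathcal S\cap\mathcal C$, and $\delta^{Z_\alpha}\in A$.

By Lemma \ref{spanlemm}, there is a countable $Y\prec H_\theta$ with $X\sqsubseteq Y$ and $Z=Y\cap H_\lambda\in\mathcal S$. Let $p',\beta',r$ witness $Z\in\mathcal S$. Every subset of $\omega_1$ in $Y[\dot G_{\beta'}]$, and in particular every ordinal below $\omega_1$ in it, has a nice name in $Z$. So \ref{stepb} holds as well.
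\end{proof}

Return to the original $G$. We have $S\notin I_{\beta_0}(p_0)$. Lemma \ref{chainlemm}, applied in $V[G_{\beta_0}]$ with the trivial forcing, gives $X$ such that $(X,p_0)$ is good and $\delta=\delta^X\in S$. Let $\dot X$ be a name for $X$, and let $s_0\leq p_0\res\beta_0$ in $G_{\beta_0}$ force that $(\dot X,p_0)$ is good and $\delta^{\dot X}=\delta\in\dot S$. Enumerate $\delta$ as $\langle\xi_n\mid n<\omega\rangle$.

In $V$, we construct a nested antichain $T$ with root $s_0$. To each node $s$ we attach $p^s\in\PP$ and a $\PP_{\lh(s)}$-name $\dot X^s$, starting with $p_0$ and $\dot X$. Nodes on the same level will be pairwise incompatible, so there is a unique path from the root to $s$. Let $P_s$ be the finite set of all $p^u$ with $u$ on this path, $s$ included. For $s\in T_n$ and $t\in\sucm(s)$ we require that
\begin{enumerate}[label=$(F.\roman*)$]
\item\label{F1} $s\leq p^s\res\lh(s)$, and $s$ forces that $(\dot X^s,p^s)$ is good, $\delta^{\dot X^s}=\delta$ and $P_s\subseteq\dot X^s$,
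\item\label{F2} $p^t\leq p^s$ and $p^t\forces\dot h(\xi_n)<\delta\wedge f(\delta)\cap\dot D_{\xi_n}\neq\emptyset$ and
\item\label{F3} $t\res\lh(s)$ forces that $\lh(t)>\zeta(T^p,\dot G_{\lh(s)})$ for all $p\in P_s$.
\end{enumerate}

Suppose $s\in T_n$ is given. Let $\beta=\lh(s)$, and let $G_\beta$ be any generic containing $s$. The ordinal $\zeta=\max_{p\in P_s}\zeta(T^p,G_\beta)$ is definable from elements of $(\dot X^s)^{G_\beta}$, so it belongs to that model. Claim \ref{stepclaim}, applied with $\xi_n$ and $\zeta$, yields $Y,p',\beta',r$. Let $\dot Y$ be a name for $Y$. Choose $e\in G_\beta$ below $s$ and $r\res\beta$ which decides $\zeta$ and forces that $\dot Y,p',\beta',r$ are as in the claim. Put
$$t=e^\frown r\res[\beta,\beta'),\qquad p^t=p',$$
and let $\dot X^t$ name $\dot Y[\dot G_{\beta'}]$. Then $t$ satisfies \ref{F1}--\ref{F3}. The conditions $e$ obtained in this way are dense below $s$. Take a maximal antichain of them, and let $\sucm(s)$ contain one corresponding $t$ for each of its members. This completes the construction.

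By Fact \ref{mixfact}, $T$ has a mixture $q$. Let $G'$ be generic with $q\in G'$. By Lemma \ref{mixlemm}\ref{mix1}, $T$ has a branch $\langle s_n\mid n<\omega\rangle$ in $G'$. Write $p_n=p^{s_n}$ and $\beta_n=\lh(s_n)$. For $m\geq n$ we have
$$s_m\leq p_m\res\beta_m\leq p_n\res\beta_m\quad\text{and}\quad\zeta(T^{p_n},G'_{\beta_m})<\beta_{m+1}.$$
So $p_n\in G'$ for all $n$, by Lemma \ref{mixlemm}\ref{mix2}. By \ref{F2}, $\delta$ is closed for the interpretations of $\dot h$ and $\langle\dot D_\xi\mid\xi<\omega_1\rangle$ by $G'$. Also $\delta\in\dot S^{G'}$, since $s_0\in G'$. This contradicts \ref{p1}.
\end{proof}

For iterations with many limit stages, the following consequence is convenient.

\begin{cor}\label{stablecor}
Suppose $f$ witnesses $\diab$ and $\iter$ is a nice iteration of $f$-preserving forcings. Suppose that for each limit $\eta\leq\gamma$, $\PP_\eta$ forces that
\begin{enumerate}[label=$(\PP.\roman*)$]
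\item $(\ddagger)$ holds in $V[\dot G_\beta]$ for unboundedly many $\beta<\eta$ and
\item\label{stable} for each $\beta<\eta$, the sequence $\langle\NSf^{V[\dot G_\xi]}\cap V[\dot G_\beta]\mid\beta\leq\xi<\eta\rangle$ is eventually constant.
\end{enumerate}
Then $\PP_\gamma$ preserves $f$. Moreover, for each limit $\eta\leq\gamma$, a set which is $f$-stationary at all sufficiently large stages below $\eta$ is still $f$-stationary at stage $\eta$.
\end{cor}

\begin{proof}
Let $\eta$ be a limit and $K=\bigcup_{\xi<\eta}\NSf^{V[G_\xi]}$. Each instance of a closure rule involves only sets from a single $V[G_\beta]$. By \ref{stable}, $K$ agrees on $V[G_\beta]$ with some $\NSf^{V[G_\xi]}$, $\xi\geq\beta$. So $K$ is closed under the rules, and $K_f\subseteq K$. Theorem \ref{main} gives the last assertion. Applying it to the sets $S_b$, we see by induction that $f$ is preserved.
\end{proof}

Lietz's theorem \cite[Theorem 4.1]{lietz} assumes $\SRP$ at all stages $\alpha+2$, and that $\Q_\alpha$ preserves the $f$-stationary sets from $\bigcup_{\beta<\alpha}V[\dot G_\beta]$. Induction on the length, using the last assertion of Corollary \ref{stablecor} at limits, shows that the sequence in \ref{stable} is then constant from $\beta+1$ on. So his theorem is a special case.

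\section{The Reflection Hypothesis}

From now on $f$ is trivial.

\subsection{Strongly compact Woodin cardinals}

Every supercompact cardinal is strongly compact and Woodin. The next proof adapts Shelah's argument for $(\dagger)$ in the L\'evy collapse of a strongly compact cardinal.

\begin{prop}\label{scprop}
If $\kappa$ is strongly compact and Woodin, then some semiproper forcing forces $(\ddagger)$.
\end{prop}

\begin{proof}
By a theorem of Shelah (see \cite[Section 2.5]{woodin}), there is a $\kappa$-c.c.\ RCS iteration $\PP\subseteq V_\kappa$ of semiproper forcings which forces that $\kappa=\omega_2$ and that $\NS$ is saturated. Let $G$ be $\PP$-generic. By Lemma \ref{spanlemm}, it suffices to verify $(\dagger)$ in $V[G]$.

A set $\mathcal B\subseteq[Y]^\omega$ is \emph{semistationary} if stationarily many $y'\in[Y]^\omega$ satisfy $y\sqsubseteq y'$ for some $y\in\mathcal B$. We use two facts from \cite[Chapter XIII]{shelah}. Semiproper forcing preserves semistationarity. And $(\dagger)$ holds if, for every $\mu$ and semistationary $\mathcal B\subseteq[\mu]^\omega$, there is $Y$ of size $\omega_1$ with $\omega_1\subseteq Y\subseteq\mu$ such that $\mathcal B\cap[Y]^\omega$ is semistationary.

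Let $\mathcal B=\dot{\mathcal B}^G\subseteq[\mu]^\omega$ be semistationary, where $\mu\geq\kappa$. Let $j\colon V\to M$ be the ultrapower by a fine measure on $\mathcal P_\kappa(\mu)$. Take $Y\in M$ with $j[\mu]\subseteq Y\subseteq j(\mu)$ and $|Y|^M<j(\kappa)$. The model $M[G]$ is closed under countable sequences in $V[G]$, and $\QQ=j(\PP)/G$ is semiproper in $M[G]$. In $M[G]$, let
$$\mathcal B^*=\{y\in[Y]^\omega\mid\ \forces_\QQ\check y\in j(\dot{\mathcal B})\}.$$
Every lift of $j$ to $V[G]$ maps $x\in\mathcal B$ to $j[x]$, so $j[x]\in\mathcal B^*$.

Let $h\colon[Y]^{<\omega}\to Y$ be in $M[G]$. For club many $x'\in[\mu]^\omega$ in $V[G]$, the closure of $j[x']$ under $h$ meets $\omega_1$ in $\delta^{x'}$. One such $x'$ satisfies $x\sqsubseteq x'$ for some $x\in\mathcal B$. Hence $\mathcal B^*$ is semistationary in $M[G]$. It remains so after forcing with $\QQ$, which makes $|Y|=\omega_1$. By elementarity, $\mathcal B$ reflects as required.
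\end{proof}

\begin{cor}\label{gamecor}
If there is a proper class of cardinals which are both strongly compact and Woodin, then Player II has a winning strategy in $\IG_\gamma$ for every $\gamma$.
\end{cor}

\begin{proof}
She forces $(\ddagger)$ by Proposition \ref{scprop} at each turn. Now apply Corollary \ref{stablecor}, as in the derivation of Lietz's theorem.
\end{proof}

\subsection{Proper forcing is not enough}

As in Shelah's proof of Theorem \ref{shelahexample}, we add functions which decrease modulo clubs. For $g\colon\omega_1\to\omega_1+1$ and $\mu\geq\omega_1$, let $J_\mu(g)$ be the normal ideal of all $A\subseteq\omega_1$ such that
$$\{x\in[\mu]^\omega\mid\delta^x\in A\wedge\otp(x)<g(\delta^x)\}$$
is nonstationary. These ideals increase with $\mu$, so they are eventually equal to a single normal ideal $J(g)$. Proper forcing preserves ``$A\notin J(g)$''.

\begin{lemm}\label{descentlemm}
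If $J(g)$ is proper, then there is an $\omega_1$-preserving forcing $\QQ(g)$ which adds $g'\colon\omega_1\to\omega_1$ such that in the extension
\begin{enumerate}[label=$(\roman*)$]
\item\label{d1} all sets in $J(g)^V$ are nonstationary,
\item\label{d2} $g'<g$ on a club and
\item\label{d3} $J(g')$ contains no set from $\mathcal P(\omega_1)^V\setminus J(g)^V$.
\end{enumerate}
\end{lemm}

\begin{proof}
A condition is a triple $(e,c,d)$ such that for some $\alpha<\omega_1$,
\begin{itemize}
\item $e\colon\alpha\to J(g)$, $c\colon\alpha+1\to\omega_1$ and $d\subseteq\alpha+1$ is closed, and
\item $\nu\notin e(\xi)$ whenever $\xi<\nu\in d$.
\end{itemize}
The order is end extension. Generically, $e$ is onto $J(g)^V$ and $d$ is unbounded, which gives \ref{d1}. Let $g'(\alpha)=c(\alpha)$ if $c(\alpha)<g(\alpha)$, and $g'(\alpha)=0$ otherwise. Since $g^{-1}\{0\}\in J(g)$, we get \ref{d2}.

Let $A\notin J(g)$, let $r$ be a condition, and let $\mu$ be large enough that $J_\mu(g)=J(g)$. Let $\dot h$ name a function $[\mu]^{<\omega}\to\mu$. For large regular $\theta$, there is a countable $X\prec H_\theta$ containing these objects with $\delta=\delta^X\in A$ and $\otp(X\cap\theta)<g(\delta)$. Then $X$ respects $J(g)$, because $X\cap\mu$ lies in every club of $[\mu]^\omega$ which belongs to $X$. So we obtain a condition by taking the union of an $X$-generic filter through $r$, adding $\delta$ to $d$, and setting $c(\delta)=\otp(X\cap\mu)+1$. This condition forces that $X\cap\mu$ is closed under $\dot h$ and that $\otp(X\cap\mu)<g'(\delta)$. This proves \ref{d3} and the preservation of $\omega_1$.
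\end{proof}

\begin{proof}[Proof of Theorem \ref{properthm}]
Let $g_0$ be constant with value $\omega_1$, so that $J(g_0)=\NS$. Given $g_n\in V[G_n]$, let $\QQ_n$ be $\QQ(g_n)$ followed by a proper forcing which forces $\Phi$, and let $g_{n+1}=g_n'$. Write $J_n=J(g_n)^{V[G_n]}$. By Lemma \ref{descentlemm},
$$J_n=\NS^{V[G_{n+1}]}\cap V[G_n]=J_{n+1}\cap V[G_n].$$
So all $J_n$ are proper, and a set in $V[G_n]$ which is stationary in $V[G_{n+1}]$ is stationary at all later finite stages. Hence hypothesis \ref{lietz2} of Theorem \ref{lietzthm} holds, and $K\subseteq\bigcup_nJ_n$ is proper. But $g_{n+1}<g_n$ on a club for each $n$. If the limit preserved $\omega_1$, these clubs would have a common point, and we would get a descending sequence of ordinals.
\end{proof}

\subsection{Woodin cardinals are not enough}

Player I will again produce functions which decrease modulo clubs. The method is Schindler's \cite{schindler}, who uses a version of Jensen's reshaping to do this when there is no inner model with a strong cardinal. We replace the levels of the core model by ranks of ordinal definability in the derived model.

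Fix a measurable limit $\lambda$ of Woodin cardinals and a generic $G^*\subseteq\Col(\omega,{<}\lambda)$. Let $\RR^*$ be the reals of $V[G^*]$. Let $\Hom^*$ consist of the sets $p[U]\cap\RR^*$, where the tree $U$ has a $\lambda$-absolute complement in some $V[G^*\res\eta]$, $\eta<\lambda$. The \emph{derived model} is $\DD=L(\RR^*,\Hom^*)$. Recall that $\theta_0=\Theta$ says that every set of reals is ordinal definable from a real.

\begin{fact}[Woodin, see \cite{steeldmt,steelmice,larson}]\label{dmfact}\leavevmode
\begin{enumerate}[label=$(\roman*)$]
\item $\DD\models\AD^++V=L(\mathcal P(\RR))$, and the sets in $\Hom^*$ are Suslin and co-Suslin in $\DD$.
\item\label{dm2} In $\DD$, the pointclass $\Sigma^2_1$ is closed under real quantifiers and has the scale property. It contains every set of reals which is $\Sigma_1$-definable from the parameter $\RR$.
\item\label{dm3} The theory $\mathrm{ZF}+\AD^++\theta_0<\Theta$ is equiconsistent with $\ZFC$ plus the existence of $\kappa<\mu$ such that $\mu$ is a limit of Woodin cardinals and $\kappa$ is ${<}\mu$-strong.
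\end{enumerate}
\end{fact}

\begin{thm}\label{playerIthm}
If $\DD\models\theta_0=\Theta$, then Player I has a winning strategy in $\IG_\omega$ played with moves from $V_\lambda$, and it uses only stationary set preserving forcings.
\end{thm}

Assume $\DD\models\theta_0=\Theta$ until this theorem is proved. A \emph{small extension} is an $\omega_1$-preserving extension $W$ of $V$ by a forcing in $V_\lambda$. Any $\Col(\omega,{<}\lambda)$-extension of $W$ is also one of $V$, with the same derived model. By homogeneity, $W$ can compute the theory of $\DD$ with ordinals and bounded subsets of $\lambda$ from $W$ as parameters. In particular, $W$ contains every set of ordinals which is definable in $\DD$ from such parameters.

Let $U$ be the tree of a $\Sigma^2_1$-scale on a universal $\Sigma^2_1$ set of $\DD$. It is ordinal definable in $\DD$, so $U\in V$. By the Kechris-Solovay argument, $\theta_0=\Theta$ implies that $p[U]$ is not co-Suslin in $\DD$. The next lemma is an instance of a theorem of Wilson. We include a proof.

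\begin{lemm}[Wilson \cite{wilson}]\label{wilsonlemm}
For unboundedly many inaccessible $\eta<\lambda$, the model $L(U,V_\eta)$ contains at least $\eta^+$ subsets of $V_\eta$.
\end{lemm}

\begin{proof}
Suppose not. Let $j\colon V\to M$ be the ultrapower by a normal measure on $\lambda$, and let $U'=j(U)$. Then $L(U',V_\lambda)$ contains only $\lambda$ subsets of $V_\lambda$. In a further extension, lift $j$ to $j\colon V[G^*]\to M^*$. This map fixes all reals, so $p[U]=p[U']$ in $V[G^*]$.

For a finite sequence $t$ of ordinals and $x\in\RR^*\setminus p[U]$, let $\psi_t(x)$ be the rank of $t$ in the wellfounded tree $U'_x$, or $0$ if $t\notin U'_x$. The prewellorder induced by $\psi_t$ is determined by the set of all $(r,\dot x,\dot y)\in V_\lambda$ with $r\forces\psi_t(\dot x)\leq\psi_t(\dot y)$. This set belongs to $L(U',V_\lambda)$. So some sequence $\langle t_\xi\mid\xi<\lambda\rangle\in V$ represents all these prewellorders.

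We claim that for some $\alpha<\lambda$, the norms $\psi_{t_\xi}$, $\xi<\alpha$, form a semiscale on $\RR^*\setminus p[U]$. Otherwise, apply $j$ and take $\alpha=\lambda$. In $M^*$ we get reals $x_k\notin p[U']$ converging to some $x\in p[U']$, along which each $j(\psi_{t_\xi})$, $\xi<\lambda$, is eventually constant. The same then holds for every $j(\psi_t)$. Let $y$ be a branch of $U'_x$. Then $(x\res n,j(y\res n))\in j(U')$ for all $n$. So the eventual values of the norms $j(\psi_{y\res n})$ decrease strictly with $n$, which is impossible.

By homogeneity, the tree of this semiscale lies in $V[G^*\res\eta]$ for large $\eta<\lambda$, and it is a $\lambda$-absolute complement of $U$ there. So $p[U]\in\Hom^*$, a contradiction.
\end{proof}

\begin{lemm}\label{codinglemm}
Over any small extension, a $\sigma$-closed forcing of rank ${<}\lambda$ adds $A\subseteq\omega_1$ such that every subset of $\omega_1$ in the resulting model is ordinal definable from $A$ in $\DD$.
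\end{lemm}

\begin{proof}
Take $\eta$ as in Lemma \ref{wilsonlemm} above the size of the given forcing. Force with $\Col(\omega_1,\eta)$ and then with $\Add(\omega_2,1)$. Now $\omega_2=\eta^+$, CH holds and $2^{\omega_1}=\omega_2$. Let $A'\subseteq\omega_1$ code $H_{\omega_1}$ and the $V_\eta$ of the ground model. Then $L[U,A']$ contains $\omega_2$ subsets of $\omega_1$. So it contains an almost disjoint family $\langle x_\xi\mid\xi<\omega_2\rangle$ of unbounded subsets of $\omega_1$.

Choose $B\subseteq\omega_2$ with $H_{\omega_2}\subseteq L[B]$. Almost disjoint coding \cite{jensensolovay} adds $A''\subseteq\omega_1$ such that $\xi\in B$ if and only if $A''\cap x_\xi$ is bounded. This forcing is a $\sigma$-closed, $\omega_2$-c.c.\ subset of $H_{\omega_2}$. So every subset of $\omega_1$ in the extension has a name in $H_{\omega_2}$. If $A$ codes $A'$ and $A''$, then $L[U,A]$ contains $B$, all these names and the generic filter. Finally, every element of $L[U,A]$ is ordinal definable from $A$ in $\DD$.
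\end{proof}

Work in $\DD$ for a moment. Let $R$ be the set of reals coding a triple $(\alpha,a,b)$ such that $\alpha$ is a countable ordinal, $a,b\subseteq\alpha$, and $b$ is ordinal definable from $a$. The last condition says that $b$ is definable from $a$ and ordinals in some $L_\xi(\Gamma)$, with $\Gamma$ an initial segment of the Wadge hierarchy. So $R$ is $\Sigma^2_1$ by Fact \ref{dmfact}\ref{dm2}. Fix a $\Sigma^2_1$-norm $\varphi$ on $R$. Thus the relation
$$x<^*y\iff x\in R\wedge(y\notin R\vee\varphi(x)<\varphi(y))$$
is $\Sigma^2_1$. Let $\rho_\alpha(a,b)$ be the least value of $\varphi$ on a code of $(\alpha,a,b)$ in $R$, and $\infty$ if there is no such code. All small extensions compute these ranks in the same way.

\begin{lemm}\label{reflectlemm}
Let $W$ be a small extension and $A,E\in\mathcal P(\omega_1)^W$, with $E$ ordinal definable from $A$ in $\DD$. Let $\theta$ be large. Then club many countable $X\prec H_\theta^W$ have the following property, where $\alpha=\delta^X$. For all $a,b\subseteq\alpha$ in $\DD$ with $a\in M_X$ and $b\notin M_X$,
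$$\rho_\alpha(A\cap\alpha,E\cap\alpha)<\rho_\alpha(a,b).$$
\end{lemm}

\begin{proof}
For countable $\alpha$ and countable $\mathcal X\subseteq\mathcal P(\alpha)$, let $\Psi(\alpha,a',e,\mathcal X)$ be the following statement. Some code $x\in R$ of $(\alpha,a',e)$ satisfies $x<^*y$ for every code $y$ of a triple $(\alpha,a,b)$ with $a\in\mathcal X$ and $b\in\mathcal P(\alpha)\setminus\mathcal X$. This is $\Sigma^2_1$ in the codes. So there is a tree $U_\Psi\in V$ whose projection in $\DD$ is the set of codes of tuples satisfying $\Psi$.

The tuple $z=(\omega_1,A,E,\mathcal P(\omega_1)^W)$ satisfies $\Psi$ in $\DD$. Indeed, no $y$ as above belongs to $R$, since $W$ is closed under ordinal definability in $\DD$. Hence $\Col(\omega,2^{\omega_1})$ forces over $W$ that every code of $z$ lies in $p[U_\Psi]$.

Let $X$ contain $z$ and $U_\Psi$, and let $\bar z$ and $\bar U$ be their images in $M_X$. A generic extension of $M_X$ inside $W$ contains a code of $\bar z$ which lies in $p[\bar U]\subseteq p[U_\Psi]$. So $\Psi$ holds in $\DD$ of $\bar z=(\alpha,A\cap\alpha,E\cap\alpha,\mathcal P(\alpha)\cap M_X)$, which gives the lemma.
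\end{proof}

For $A,Z\subseteq\omega_1$ in a small extension and $\alpha<\omega_1$, let $\sigma_{A,Z}(\alpha)$ be the minimum of
$$\{\rho_\alpha(A\cap\alpha,e)\mid e\subseteq\alpha\text{ and }e\cap Z\text{ is cofinal in $\alpha$ of order type }\omega\}\cup\{\infty\},$$
as computed in $\DD$. The function $\sigma_{A,Z}$ is the same in all small extensions which contain $A$ and $Z$.

\begin{lemm}\label{reshapelemm}
Let $W$ be a small extension and $A_0,Z_0\in\mathcal P(\omega_1)^W$. Some stationary set preserving forcing of rank ${<}\lambda$ adds $A,Z\subseteq\omega_1$ over $W$ such that $\sigma_{A,Z}<\sigma_{A_0,Z_0}$ on a club.
\end{lemm}

\begin{proof}
First add $A$ as in Lemma \ref{codinglemm}, and call the resulting model $W_1$. Then add $Z\subseteq\omega_1$ by countable initial segments of its characteristic function. Let
$$S=\{\alpha<\omega_1\mid\sigma_{A,Z}(\alpha)<\sigma_{A_0,Z_0}(\alpha)\}.$$
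We show that $B\cap S$ is stationary in $W_1[Z]$ for every stationary $B\in W_1$. Shooting a club through $S$ then finishes the proof, since this preserves $\omega_1$ and all stationary subsets of $S$.

Work in $W_1$. Let $z_0$ be a condition and $\dot C$ a name for a club. Take a continuous $\in$-chain $\langle N_\xi\mid\xi<\omega_1\rangle$ of countable elementary substructures of a large $H_\chi$, with $z_0,\dot C\in N_0$. Let $\nu_\xi=\delta^{N_\xi}$ and $E=\{\nu_\xi\mid\xi<\omega_1\}$. By the choice of $A$, Lemma \ref{reflectlemm} applies to $A$ and $E$. Take $X$ as in that lemma which contains $A_0$, $Z_0$ and $E$ and has $\alpha=\delta^X\in B$. Then $\nu_\alpha=\alpha$.

If $e\subseteq\alpha$ and $e\cap Z_0$ is cofinal in $\alpha$ of order type $\omega$, then $e\notin M_X$. This is because $Z_0\cap\alpha\in M_X$ and $\alpha=\omega_1^{M_X}$. Since also $A_0\cap\alpha\in M_X$, we conclude that
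\begin{equation}\label{drop}
\rho_\alpha(A\cap\alpha,E\cap\alpha)<\sigma_{A_0,Z_0}(\alpha).
\end{equation}

Let $\langle\xi_i\mid i<\omega\rangle$ be increasing and cofinal in $\alpha$. We define conditions $z_i\in N_{\xi_i}$. Given $z_i$, extend it by zeros up to $\nu_{\xi_i}$ and put a one at $\nu_{\xi_i}$. Inside $N_{\xi_i+1}$, extend further to a condition $z_{i+1}$ which forces some ordinal above $\nu_{\xi_i}$ into $\dot C$. This ordinal and the length of $z_{i+1}$ are both below $\nu_{\xi_i+1}$, the next point of $E$.

The condition $z=\bigcup_iz_i$ forces that $\alpha\in\dot C$ and that $E\cap\alpha\cap\dot Z=\{\nu_{\xi_i}\mid i<\omega\}$. So it forces $\sigma_{A,\dot Z}(\alpha)\leq\rho_\alpha(A\cap\alpha,E\cap\alpha)$. By \eqref{drop}, $z$ forces $\alpha\in B\cap\dot S\cap\dot C$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{playerIthm}]
Let $A_0=Z_0=\emptyset$. At his $n$-th turn, Player I applies Lemma \ref{reshapelemm} to $A_n,Z_n$ and adds $A_{n+1},Z_{n+1}$. Whatever Player II does, the limit contains a sequence of clubs $C_n$ such that $\sigma_{A_{n+1},Z_{n+1}}<\sigma_{A_n,Z_n}$ on $C_n$. These clubs have no common point, so $\omega_1$ is collapsed.
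\end{proof}

\begin{proof}[Proof of Theorem \ref{woodinthm}]
Let $\mathsf T_0$ be $\ZFC$ plus a measurable limit of Woodin cardinals. Let $\mathsf T_1$ be the large cardinal theory in Fact \ref{dmfact}\ref{dm3}. Its cardinal $\kappa$ is a measurable limit of Woodin cardinals with inaccessible cardinals above it, so $\mathsf T_1$ proves $\mathrm{Con}(\mathsf T_0)$.

Suppose $\mathsf T_0$ proves that the derived model at every measurable limit of Woodin cardinals satisfies $\theta_0<\Theta$. By Fact \ref{dmfact}\ref{dm3}, $\ZFC$ then proves $\mathrm{Con}(\mathsf T_0)\to\mathrm{Con}(\mathsf T_1)$. So $\mathsf T_1$ proves its own consistency. Hence $\mathsf T_1$ is inconsistent, and therefore so is $\mathsf T_0$. Thus if $\mathsf T_0$ is consistent, so is the hypothesis of Theorem \ref{playerIthm}.
\end{proof}

A gap remains between Corollary \ref{gamecor} and Theorem \ref{woodinthm}.

\begin{que*}
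Does Player II win $\IG_\omega$ if there is a proper class of strongly compact cardinals? Does she win if there are proper classes of strong cardinals and of Woodin cardinals?
\end{que*}

\end{document}
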